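\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Relaxation time of the lifted TASEP]{Relaxation time of the lifted TASEP at the critical pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the order of the spectral gap of the lifted TASEP of Essler and Krauth \cite{ek} at the critical pullback. On a ring of $L$ sites the relaxation time has order $L^2$ at rational densities and $L^{7/4}$ at badly approximable ones, and it never has order $L^{3/2}$. We also show that the mixing time has order $L^2$, and characterize the densities at which there is cutoff.
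\end{abstract}

\section{Introduction}

Essler and Krauth \cite{ek} introduced the lifted TASEP as a lattice model of event-chain Monte Carlo. A state $\xi$ of this Markov chain consists of $N$ particles on distinct sites of $\Z/L\Z$, one of which carries a pointer. A step has two parts. First the pointer advances by one site. If that site is empty the particle goes with it, and otherwise the pointer passes to the particle found there. Then, with probability $\alpha$, the pointer is pulled back to the preceding particle. The advance and the pullback are bijections of the state space, so the uniform distribution $\pi$ is stationary for the transition matrix $P$. We work at the critical pullback
$$
\alpha=N/L ,
$$
where the pointer has no mean drift. We assume $\alpha_0\le\alpha\le1-\alpha_0$ for a fixed $\alpha_0>0$, and that $L$ is large. Unless we say otherwise, positive constants $c,C$ depend only on $\alpha_0$. Put
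$$
\gamma=1-\max\{|\lambda|:\lambda\ne1\text{ is an eigenvalue of }P\},\qquad
d(t)=\max_\xi\|P^t(\xi,\cdot)-\pi\| ,
$$
where $\|\cdot\|$ is the total variation norm, that is, half the $\ell^1$ norm. The relaxation time is $1/\gamma$ and the mixing time is $t_{\rm mix}(\delta)=\min\{t:d(t)\le\delta\}$.

The evidence on these quantities points in two directions. At half filling, simulations in \cite{ek,egk} give equilibrium autocorrelation times of order $L^{3/2}$. Massouli\'e, Erignoux, Toninelli and Krauth \cite{metk} explain this scale heuristically and propose it as a candidate for the relaxation time. However, numerical solutions of the Bethe equations \cite{ek,egk} show an eigenvalue with $1-|\lambda|$ close to $20/L^2$, and \cite{metk} leaves open whether the relaxation time is in fact of order $L^2$. For the mixing time, both \cite{ek} and \cite{metk} predict the order $L^2$. Our main result determines the order of $\gamma$ at every density. Write $\langle y\rangle$ for the distance from $y$ to $\Z$.

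\begin{theorem}\label{gap}
We have $c\,\Gamma\le\gamma\le C\,\Gamma$, where
$$
\Gamma=\min_{m\in\{1,2,\dots\}}\Big(\frac{m^2}{L^2}+\frac{\langle m\alpha\rangle^2}{L^{3/2}}\Big).
$$
\end{theorem}

By Dirichlet's approximation theorem, the relaxation time therefore always lies between $cL^{7/4}$ and $CL^2$. It has order $L^{7/4}$ if $N=\lfloor\alpha_*L\rfloor$ with $\alpha_*$ badly approximable, for instance $\alpha_*=\sqrt2-1$. It has order $L^{3/2+2\beta}$ if $N=\lfloor L/2+L^{1-\beta}\rfloor$ with $1/8\le\beta\le1/4$, so every intermediate exponent occurs. For irrational densities we do not identify the constant. For rational ones we do. Let $g_v$ be the density on $\R/\Z$ of a centered Gaussian variable of variance $v$, reduced modulo one.

\begin{theorem}\label{rational}
Let $\alpha=a/b$ be a fixed fraction in lowest terms, and let $L\to\infty$ along multiples of $b$. Then $L^2\gamma\to2\pi^2a(b-a)$ and
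$$
d(\lfloor sL^2\rfloor)\to
\begin{cases}
1, & s<\alpha/2,\\
\frac12\int_0^1|g_{a(b-a)s}(y)-1|\,dy, & s>\alpha/2 .
\end{cases}
$$
\end{theorem}

At half filling the constant is $2\pi^2\approx19.74$, to be compared with the fitted value $19.91$ in \cite{egk}. The distance to equilibrium drops at time $N^2$ from $1$ to about $0.005$, and the remainder decays without cutoff.

To state the general mixing result, list the particle positions as an increasing sequence $(x_i)_{i\in\Z}$ with $x_{i+N}=x_i+L$, and put
$$
h_i=x_i-\frac i\alpha,\qquad T(\xi)=\frac1{1-\alpha}\sum_{i=0}^{N-1}\big(\max_jh_j-h_i\big).
$$
The heights $h_i$ are $N$-periodic, and $T$ does not depend on the labelling. Since $h_{i+1}-h_i\ge1-1/\alpha$, we have $T\le L(N-1)/2$, with equality when the particles form a single block.

\begin{theorem}\label{mixing}
For every state $\xi$ and every $t\ge0$,
$$
1-Ce^{-c(T(\xi)-t)/L^{3/2}}\le\|P^t(\xi,\cdot)-\pi\|\le Ce^{-c\Gamma(t-T(\xi))}.
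$$
In particular $t_{\rm mix}(\delta)$ has order $L^2$ for each $\delta\in(0,1)$. A sequence of such chains has cutoff if and only if $L^{1/4}|N/L-q|\to\infty$ for every rational number $q$, and in that case $t_{\rm mix}(\delta)\sim NL/2$.
\end{theorem}

The scale $L^{3/2}$ seen in simulations is that of rotation invariant observables, see Corollary \ref{shape}.

Our approach comes from Mountford, Pimentel and Valle \cite{mpv}, who proved the uniform limit law conjectured by T\'oth and Vet\H o \cite{tv} for the self-repelling walk with directed edges. They reach a deterministic time through inverse local times. An inverse local time is the area under a Ray--Knight profile, and a local lower bound on its law turns out to be enough. Here the displacement of a particle plays the role of local time, and the lower bound is Proposition \ref{overlap}. Arithmetic enters because, on a ring, the area swept on the way to a given state is determined only modulo $N\Z+L\Z$.

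\medskip

{\it Remark:} The link between the lifted TASEP on the line and self-repelling walks, including that of \cite{tv}, is pointed out in \cite{metk}, where the time $L^2/4$ needed to dissolve a block at half filling is derived heuristically. An approximate form of the slow eigenvector at half filling, with a phase linear in the center of mass, was proposed in \cite{egk} from small systems. Ray--Knight methods for self-repelling walks go back to \cite{t,tw}; recent scaling limits on the line are in \cite{kp,kmmp}. Rigorous work on the ring includes the diameter of the lifted TASEP \cite{zk}, which bounds the mixing time from below, and the mixing of an event-chain algorithm with random restarts \cite{lk}. We know of no earlier proof of the order of $\gamma$ or of $t_{\rm mix}$ at the critical pullback.

\section{Notation and preliminary results}\label{sec:notation}

Put $\ell=L^{3/2}$. An \emph{unrolled state} is a pair $z=(x,p)$, where $x$ is a sequence as above and $p\in\Z$ is the index of the particle carrying the pointer. The chain $Z_t=(x(t),p_t)$ on unrolled states tosses at each step a coin that shows heads with probability $\alpha$.
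\begin{itemize}
\item If $x_{p+1}>x_p+1$, then $x_i$ increases by one for all $i\equiv p$ mod $N$. We call this a \emph{move}. On heads, $p$ also decreases by one.
\item If $x_{p+1}=x_p+1$, then $p$ increases by one on tails. On heads nothing changes, and we call this a \emph{stall}.
\end{itemize}
This chain projects to the lifted TASEP. We write $P$ for both kernels, and regard functions of states as functions of unrolled states. Put
$$
H=\max_ih_i,\qquad S=\sum_{i=0}^{N-1}x_i,\qquad Q=S+p .
$$
In each step $Q$ increases by one on tails and is unchanged on heads. Hence
\begin{equation}\label{area}
Q(Z_t)-Q(Z_0)=(1-\alpha)t+W_t ,
\end{equation}
where $W_t$ is a sum of $t$ independent centered Bernoulli variables of variance $\alpha(1-\alpha)$. Thus elapsed time is essentially the area between the initial and the current profile.

Two unrolled states project to the same state exactly when they are related by the group generated by
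$$
R(x,p)=((x_{i+1})_{i\in\Z},\,p-1),\qquad U(x,p)=(x,\,p+N).
$$
These maps commute with the dynamics, and
\begin{equation}\label{sym}
Q\circ R=Q+L-1,\qquad Q\circ U=Q+N .
\end{equation}

\medskip

A \emph{field of marks} marks each $(i,v)\in\Z^2$ independently with probability $\alpha$. Let $J$ be an interval of fewer than $N$ indices. While the pointer stays in $J$ we may \emph{drive} the chain by the field: when particle $p$ moves to $v$, the coin shows heads if and only if $(p,v)$ is marked. The other coins are tossed independently. No point of the field is used twice, so the chain has the correct law.

The \emph{line} through $(k,u)\in\Z^2$ is the sequence defined by $u_k=u$ and
\begin{align*}
u_{i+1}&=\min\{v>u_i:(i+1,v)\text{ is marked}\}, && i\ge k,\\
u_{i-1}&=\max\{v\le u_i:(i,v)\text{ is marked}\}-1, && i\le k .
\end{align*}
Its increments use different columns of the field. They are therefore independent geometric variables on $\{1,2,\dots\}$ with mean $1/\alpha$, and $u_i-i/\alpha$ is a centered random walk. Our Ray--Knight representation, similar to the one in \cite[Section 11]{tw}, is the following.

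\begin{lemma}\label{rk}
Let $z=(x,p)$, and let $l<p<r$, $l<k<r-1$ and $r-l\le N$. Suppose that the line through $(k,u)$ satisfies
$$
u_l<x_{l+1},\qquad u_i\ge x_{i+1}\ \ (l<i<r-1),\qquad u_{r-1}<x_r .
$$
Drive the chain from $z$ by the field, and let $\tau$ be the first time at which $p_t=k$ and $x_k(t)=u$. Then $\tau<\infty$ almost surely, the pointer stays in $(l,r)$ up to time $\tau$, and $x_i(\tau)=u_i$ for $l<i<r$.
\end{lemma}

This representation is not available once the pointer has gone round the ring. Two applications of it in overlapping intervals nevertheless erase the initial state.

\begin{lemma}\label{renew}
{\rm(a)} Let $A\ge1$, $k\in\Z$, $y\in\R$, and let $0\le e\le N/2$ be an integer. From two independent fields one can define an event $\mathcal E$, of probability at least $c_A>0$, and a random unrolled state $\zeta$, with the following properties. On $\mathcal E$, the state $\zeta$ has pointer $k+e$ and all heights in $[y+\sqrt N,y+6\sqrt N]$. For every $z$ with
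$$
p=k,\qquad H(z)\le y,\qquad h_{k-\lfloor N/2\rfloor}\ge y-A\sqrt N,
$$
the chain from $z$ can be driven by the two fields in succession up to a finite stopping time $\tau$ so that, on $\mathcal E$, we have $Z_\tau=\zeta$ and $|p_t-k|\le N$ for $t\le\tau$.

{\rm(b)} From any $z$, with probability at least $c_0>0$, the chain reaches a state with all heights in $[H(z)+4\sqrt N,H(z)+9\sqrt N]$ while $|p_t-p_0|\le2N$.
\end{lemma}

Part (b) leads to the a priori estimates that we use throughout.

\begin{lemma}\label{apriori}
{\rm(a)} There is $C_0$ such that, for all $z$, all $t\ge0$ and all integers $m\ge C_0(1+(t-T(z))_+/\ell)$, with probability at least $1-Ce^{-cm}$,
$$
|p_t-p_0|\le CmL\qquad\text{and}\qquad|T(Z_t)-T(z)+t|\le Cm\ell .
$$
{\rm(b)} There are $\theta>0$ and $C_1\ge1$ such that $V=e^{\theta T/\ell}$ satisfies, for all $t\ge0$,
$$
P^tV\le C_1(1+e^{-\theta t/\ell}V),\qquad P^t(V^2)\le C_1V^2,\qquad \pi(V)\le C_1 .
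$$
\end{lemma}

These three lemmas are proved in Appendices \ref{ap:rk}, \ref{ap:renew} and \ref{ap:apriori}. We also need Harris' theorem, for which we recall the argument of Hairer and Mattingly \cite{hm}. Write $\|f\|_V=\max|f|/V$.

\begin{lemma}\label{harris}
Let $K$ be a Markov kernel on a finite set with stationary law $\pi$, and let $V\ge1$. Suppose that $KV\le V/4+C_1$, and that $\|K(\xi,\cdot)-K(\xi',\cdot)\|\le1-c_1$ whenever $V(\xi)+V(\xi')\le8C_1$. Then
$$
\|K^jf-\pi(f)\|_V\le C\rho^j\|f\|_V\qquad(j\ge0),
$$
where $C$ and $\rho<1$ depend only on $c_1$ and $C_1$.
\end{lemma}

\noindent\textbf{Proof:} Let $\eta=c_1/(4C_1)$ and $\Sigma=V(\xi)+V(\xi')$, and give distinct points $\xi,\xi'$ the distance $1+\eta\Sigma$. After one maximally coupled step, the expected distance is at most $1+\eta\Sigma/2$ if $\Sigma>8C_1$, and at most $1-c_1/2+\eta\Sigma/4$ otherwise. So $K$ contracts Lipschitz constants by a factor $\rho<1$. A function $f$ has Lipschitz constant at most $\|f\|_V/\eta$. Integrate the resulting bound on $|K^jf(\xi)-K^jf(\xi')|$ against $\pi(d\xi')$, using $\pi(V)\le4C_1/3$. $\square$

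\section{The local lower bound}\label{sec:local}

All three theorems rest on the following estimate at deterministic times. It says that two unrolled chains have overlapping laws as soon as their expected areas agree to the precision $L^{3/4}$.

\begin{proposition}\label{overlap}
For every $A\ge1$ there are $B,c>0$ with the following property for large $L$. Let $z,z'$ be unrolled states with
$$
T(z),T(z')\le A\ell,\qquad|p-p'|\le AN,\qquad|Q(z)-Q(z')|\le A\ell .
$$
Let $t,t'\ge B\ell$ be integers such that $|Q(z)-Q(z')+(1-\alpha)(t-t')|\le AL^{3/4}$. Then $\|P^t(z,\cdot)-P^{t'}(z',\cdot)\|\le1-c$.
\end{proposition}

The proof is given in Section \ref{sec:overlap}. In this section we deduce Theorems \ref{gap} and \ref{mixing}. Fix $A\ge3$ such that $V\le8C_1$ implies $T\le A\ell$. Then fix an integer $n\le C\ell$ such that $n\ge B\ell$ and
\begin{equation}\label{drift}
P^tV\le V/4+C_1\qquad\text{for all }t\ge n .
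\end{equation}

We first average over time, which removes all arithmetic. On states, let
$$
M=\frac1n\sum_{t=n}^{2n-1}P^t,\qquad M^J=\sum_s\mu_J(s)P^s .
$$
Thus $\mu_J$ is a probability on $[Jn,2Jn]$. Any two states $\xi,\xi'$ have unrollings with $|S-S'|\le L$ and $|p-p'|\le N$: apply first a power of $R$ and then a power of $U$. Suppose that $V(\xi),V(\xi')\le8C_1$, and let $s=\lfloor(Q-Q')/(1-\alpha)\rfloor=O(L)$. Proposition \ref{overlap} applies to each pair of times $(t,t+s)$ in $[n,2n)$. Therefore $\|M(\xi,\cdot)-M(\xi',\cdot)\|\le1-c+|s|/n\le1-c/2$, and Lemma \ref{harris} gives
\begin{equation}\label{avg}
\|M^Jf-\pi(f)\|_V\le C\rho^J\|f\|_V .
\end{equation}

To remove the averaging we show that the law of the chain is almost periodic in time. The argument is that of the zero-two law \cite{os}.

\begin{lemma}\label{periods}
Let $s\ge0$ be an integer with $(1-\alpha)s=jL+kN+r$, where $j,k\in\Z$ and $r\in\R$. For every state $\xi$ and every $t\ge1$,
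$$
\|P^t(\xi,\cdot)-P^{t+s}(\xi,\cdot)\|\le CV(\xi)\Big(1+|k|+\frac{|j|}{L^{1/2}}+\frac{|r|}{L^{3/4}}\Big)\sqrt{\frac\ell t}\, .
$$
\end{lemma}

\noindent\textbf{Proof:} Suppose first that $|k|\le1$, $|j|\le L^{1/2}$ and $|r|\le2L^{3/4}$, so that $s\le C\ell$. Let $\mathcal C=\{V\le8C_1\}$, and let $z$ be an unrolling of a state $\xi'\in\mathcal C$. By (\ref{sym}), Proposition \ref{overlap} applies to $z$ at time $n+s$ and $R^jU^kz$ at time $n$. Both project to $\xi'$. Hence there is a measure $\nu_{\xi'}$ of mass $c$ that lies below both $P^n(\xi',\cdot)$ and $P^{n+s}(\xi',\cdot)$.

Run the chain from $\xi$ for $J=\lfloor t/(n+s)\rfloor$ blocks, whose durations are $n$ or $n+s$ according to independent fair coins. For a block that starts at $\xi'\in\mathcal C$, the joint law of duration and endpoint dominates $\frac12(\delta_n+\delta_{n+s})\otimes\nu_{\xi'}$. Write this joint law as a mixture, and call the block \emph{free} when it is drawn from that component. Let $F$ be the number of free blocks, $\sigma\le t$ the total duration and $\xi_J$ the last endpoint. Then
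$$
P^t(\xi,\cdot)=\E\,P^{t-\sigma}(\xi_J,\cdot),\qquad P^{t+s}(\xi,\cdot)=\E\,P^{t-(\sigma-s)}(\xi_J,\cdot).
$$
Condition on all endpoints, on which blocks are free, and on the durations of the other blocks. Then $\sigma$ is a constant plus $s$ times a ${\rm Bin}(F,1/2)$ variable. So the distance to be estimated is at most $C\,\E(1+F)^{-1/2}$.

Let $I_i$ be the number of blocks among the first $i$ that start in $\mathcal C$, and let $\xi_i$ be the $i$-th endpoint. By (\ref{drift}), $V(\xi_i)\,2^{i-I_i}(3C_1)^{-I_i}$ is a supermartingale. Hence $I_J\le\delta J$ has probability at most $V(\xi)2^{-J}(6C_1)^{\delta J}$, which is at most $V(\xi)e^{-cJ}$ for a small fixed $\delta$. Given the past, each block that starts in $\mathcal C$ is free with probability $c$. Thus $F\ge c'J$ outside an event of probability $CV(\xi)e^{-c'J}$, and $\E(1+F)^{-1/2}\le CV(\xi)\sqrt{\ell/t}$.

In general, let $m$ be twice the ceiling of the bracket in the statement. Split $(j,k,r)$ into $m$ triples with $|j_i|\le L^{1/2}$, $|k_i|\le1$ and $|r_i|\le L^{3/4}$. Rounding partial sums, we write $s=s_1+\dots+s_m$, where each $|s_i|$ is an integer covered by the first case. We may assume that $m\sqrt{\ell/t}$ is smaller than any given constant, since otherwise there is nothing to prove. Then all partial sums are at most $Cm\ell\le t/2$ in absolute value, and the triangle inequality finishes the proof. $\square$

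\medskip

From now on put
$$
\eps=(\ell\,\Gamma)^{1/2},\qquad\text{so that}\qquad\eps^2=\min_{m\ge1}\big(m^2L^{-1/2}+\langle m\alpha\rangle^2\big).
$$
Dirichlet's theorem provides $m\le L^{1/8}$ with $\langle m\alpha\rangle\le2L^{-1/8}$. Hence
\begin{equation}\label{epsrange}
L^{-1/4}\le\eps\le CL^{-1/8}.
\end{equation}

\begin{lemma}\label{cover}
Every real $y$ can be written as $y=jL+kN+r$ with $j,k\in\Z$, $|k|\le C/\eps$, $|r|\le CL^{3/4}/\eps$ and $|j|\le|y|/L+C/\eps$.
\end{lemma}

\noindent\textbf{Proof:} By Dirichlet's theorem there are coprime integers $q,q'$ with $1\le q\le\lceil2/\eps\rceil$ and $|q\alpha-q'|\le\eps/2$. The definition of $\eps$ then forces $q\ge\eps L^{1/4}/2$. For $0\le k<q$ the numbers $kq'/q$ run through all multiples of $1/q$ modulo one, and $|k\alpha-kq'/q|\le\eps/2$. So $y/L$ is within $1/q+\eps/2$ of some $j+k\alpha$. By (\ref{epsrange}), this error is at most $C/(\eps L^{1/4})$. The bound on $j$ follows. $\square$

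\medskip

\noindent\textbf{Proof of Theorem \ref{gap}:} \emph{Lower bound.} Compare $P^t$ with $M^JP^t=\sum_s\mu_J(s)P^{t+s}$. By (\ref{avg}) and Lemmas \ref{periods} and \ref{cover},
$$
\|P^t(\xi,\cdot)-\pi\|\le CV(\xi)\Big(\rho^J+\big(J+\eps^{-1}\big)\sqrt{\ell/t}\,\Big).
$$
Choose first a large constant $J$, and then $t_1=\lceil C_2\ell/\eps^2\rceil=\lceil C_2/\Gamma\rceil$ with $C_2$ large. Then $t_1\ge n$, and at time $t_1$ the right side is at most $V(\xi)/(16C_1)$. Lemma \ref{harris} applies to $P^{t_1}$ with $c_1=1/2$ and gives
\begin{equation}\label{contract}
\|P^{jt_1}f-\pi(f)\|_V\le C\rho^j\|f\|_V ,
\end{equation}
with new constants $C$ and $\rho<1$. An eigenfunction with eigenvalue $\lambda\ne1$ has mean zero, so $|\lambda|^{t_1}\le\rho$. Hence $\gamma\ge c\,\Gamma$.

\smallskip

\emph{Upper bound.} Let $m$ attain the minimum in $\Gamma$, and let $k$ be an integer nearest to $m\alpha$. Put
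\begin{equation}\label{phase}
\beta_1=\frac{m+k/N}L,\qquad\beta_2=\frac kN-\beta_1,\qquad\Theta=\beta_1Q+\beta_2p\pmod1 .
\end{equation}
By (\ref{sym}), $R$ adds $m$ to $\beta_1Q+\beta_2p$ and $U$ adds $k$. So $\Theta$ is a function of the state. Since $0\le k\le m$ and $N\beta_2=k-m\alpha-k/L$, we have
\begin{equation}\label{betas}
1/L\le\beta_1\le2\eps L^{-3/4},\qquad|\beta_2|\le2\eps/N .
\end{equation}
With $\kappa=(1-\alpha)\beta_1$, identity (\ref{area}) becomes
\begin{equation}\label{increment}
\Theta(Z_t)-\Theta(Z_0)-\kappa t=\beta_1W_t+\beta_2(p_t-p_0)\pmod1 .
\end{equation}

Fix $J\ge1$ such that $C\rho^J\le1/4$ in (\ref{avg}). Put $K=M^J$ and
$$
\widetilde Kf=\sum_t\mu_J(t)\,e^{-2\pi i\kappa t}\,e^{-2\pi i\Theta}P^t\big(e^{2\pi i\Theta}f\big).
$$
Let $\sigma$ have law $\mu_J$ and be independent of the chain. By (\ref{increment}),
$$
\widetilde Kf(\xi)=\E_\xi\big[e^{iX}f(Z_\sigma)\big],\qquad X=2\pi\big(\beta_1W_\sigma+\beta_2(p_\sigma-p_0)\big).
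$$
Since $\sigma\le C\ell$, Lemma \ref{apriori}(a) and (\ref{betas}) give $\E_\xi X^2\le C\eps^2$ for every $\xi$. Put $D=\widetilde K-K$. The Cauchy--Schwarz inequality and Lemma \ref{apriori}(b) give $\|Df\|_V\le C\eps\|f\|_V$.

We look for an eigenfunction $1+f$ of $\widetilde K$ with $\pi(f)=0$. The eigenvalue equation is equivalent to
$$
\Lambda=1+\pi\big(D(1+f)\big),\qquad f=\Lambda^{-1}\big(Kf+D(1+f)-\pi(D(1+f))\big).
$$
Since $\|Kf\|_V\le\|f\|_V/4$ and $\eps$ is small, the right side of the second equation maps the ball $\{\pi(f)=0,\ \|f\|_V\le C_3\eps\}$ continuously into itself, for a large constant $C_3$. Brouwer's theorem gives a solution in that ball. For this solution,
$$
{\rm Re}\,\Lambda=\E_\pi\cos X+{\rm Re}\,\pi(Df)\ge1-C\eps^2 .
$$

The operator $\widetilde K$ is conjugate to a polynomial in $P$. Therefore
$$
\Lambda=\Big(\frac1n\sum_{t=n}^{2n-1}(e^{-2\pi i\kappa}\lambda)^t\Big)^J
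$$
for some eigenvalue $\lambda$ of $P$. If $\lambda=1$, then (\ref{betas}) gives $|\Lambda|\le C/(n\kappa)\le CL^{-1/2}$, which is false. So $\lambda\ne1$ and $|\lambda|^n\ge|\Lambda|\ge1-C\eps^2$. This gives $\gamma\le C\eps^2/\ell=C\,\Gamma$. $\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{mixing}:} By Lemma \ref{apriori}(b), $\E_\xi V(Z_t)\le2C_1$ for $t=\lceil T(\xi)\rceil$. Applying (\ref{contract}) from this time on gives the upper bound. For the lower bound we may suppose that $T(\xi)-t=y\ell$ with $y$ large. Lemma \ref{apriori}(a), with $m$ a small multiple of $y$, shows that $T(Z_t)\ge y\ell/2$ with probability at least $1-Ce^{-cy}$. On the other hand, $\pi(T\ge y\ell/2)\le C_1e^{-\theta y/2}$.

It follows that
$$
NL/2-C_\delta\,\ell\le t_{\rm mix}(\delta)\le NL/2+C_\delta/\Gamma .
$$
This is of order $L^2$, and there is cutoff at $NL/2$ if $L^2\Gamma\to\infty$. Suppose instead that $L^2\Gamma$ is bounded along a subsequence. Evaluating an eigenfunction where its modulus is largest gives $2d(t)\ge(1-\gamma)^t$. By Theorem \ref{gap}, along this subsequence $t_{\rm mix}(\delta)\ge c'L^2\log(1/2\delta)$, with $c'>0$ independent of $\delta$. Since $t_{\rm mix}(1/2)\le CL^2$, there is no cutoff. Finally,
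$$
L^2\Gamma=\min_m\big(m^2+L^{1/2}\langle m\alpha\rangle^2\big)
$$
tends to infinity if and only if $L^{1/4}\langle m\alpha\rangle\to\infty$ for each fixed $m$. This is the stated condition. $\square$

\medskip

The next result accounts for the short autocorrelation times of rotation invariant observables. Its hypothesis holds for large $L$ when $\alpha=a/b$ is fixed, since then $\gcd(N,L-1)\le a$.

\begin{corollary}\label{shape}
If $\gcd(N,L-1)\le L^{3/4}$, then $|P^tf(\xi)-\pi(f)|\le Ce^{-c(t-T(\xi))/\ell}$ for every rotation invariant $f$ with $|f|\le1$.
\end{corollary}

\noindent\textbf{Proof:} A rotation by one site adds $N$ to $Q$ and leaves $p$ unchanged. Combining rotations with $R^j$, $0\le j<N$, we can add any multiple of $\gcd(N,L-1)$ to $Q$ while changing $p$ by less than $N$. So any two states have, up to rotation, unrollings with $|p-p'|\le2N$ and $|Q-Q'|\le L^{3/4}$. By Proposition \ref{overlap} with $t=t'=n$, Lemma \ref{harris} applies to $P^n$ on rotation classes. Conclude as for the upper bound in Theorem \ref{mixing}. $\square$

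\section{Proof of Theorem \ref{rational}}\label{sec:rational}

In this section constants may depend on $a$ and $b$. Define $\Theta$ by (\ref{phase}) with $m=b$ and $k=a$, so that
$$
\beta_1=\frac bL\Big(1+\frac1L\Big),\qquad\beta_2=-\frac b{L^2},
$$
and put $v(s)=a(b-a)s$. For $t=O(L^2)$, Lemma \ref{apriori}(a) gives $p_t-p_0=O(L^{3/2})$ in probability, uniformly in the initial state. So the last term of (\ref{increment}) tends to zero in probability. If $t/L^2\to s\ge0$, then $\beta_1W_t$ converges in law to a centered Gaussian variable of variance $b^2\alpha(1-\alpha)s=v(s)$.

A rotation by one site adds $a/L$ to $\Theta$ modulo one. Hence, under $\pi$, the law of $\Theta$ converges to the uniform law, and
\begin{equation}\label{orth}
\pi(e^{2\pi iq\Theta})=0\qquad\text{for integers }0<|q|<L/a .
\end{equation}

\begin{lemma}\label{profile}
Let $t/L^2\to s>0$, and put
$$
G_t(\xi,\xi')=g_{v(s)}\big(\Theta(\xi')-\Theta(\xi)-\kappa t\big)\,\pi(\xi').
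$$
Then $\|P^t(\xi,\cdot)-G_t(\xi,\cdot)\|\to0$, uniformly over $\xi$ with $V(\xi)$ bounded by any fixed constant. If $s>\alpha/2$, the convergence is uniform over all $\xi$.
\end{lemma}

\noindent\textbf{Proof:} Let $\psi$ be a Lipschitz probability density on $\R/\Z$ supported in $[-\delta,\delta]$. Put $\pi_\psi=\psi(\Theta-\Theta(\xi))\,\pi$, a measure of mass $1+o(1)$, and fix $J$. For $u\le2Jn$, identity (\ref{increment}) shows that $\Theta(Z_u)-\Theta(\xi)-\kappa u\to0$ in probability. Multiplying $M^J(\xi,\cdot)-\pi$ by $\psi(\Theta-\Theta(\xi))$ and using (\ref{avg}), we get
\begin{equation}\label{select}
\Big\|\pi_\psi-\sum_u\mu_J(u)\psi(\kappa u)P^u(\xi,\cdot)\Big\|\le CV(\xi)\rho^J\max\psi+o(1).
\end{equation}

Suppose that $\psi(\kappa u)\ne0$ and $u\le2Jn$. Then $(1-\alpha)u$ is within $\delta L+CJL^{1/2}$ of a multiple of $L/b$. As $a$ and $b$ are coprime, this multiple equals $jL+kN$ with $0\le k<b$ and $|j|\le CJL^{1/2}$. By Lemma \ref{periods},
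$$
\|P^{t+u}(\xi,\cdot)-P^t(\xi,\cdot)\|\le CV(\xi)\,\delta/\sqrt s+o(1).
$$
Take $J$ so large that $\rho^J\max\psi\le\delta$, with $\delta$ small. By (\ref{select}), the weights $\mu_J(u)\psi(\kappa u)$ have sum $1+O(\delta V(\xi))+o(1)$. Applying $P^t$ to (\ref{select}) now yields
\begin{equation}\label{smear}
\|P^t(\xi,\cdot)-\pi_\psi P^t\|\le CV(\xi)\,\delta\,(1+s^{-1/2})+o(1).
\end{equation}

Each step of the chain applies one of two bijections, chosen by the coin. So, if the initial state has law $\pi$, the state at time $t$ is independent of the coins, and in particular of $W_t$. By (\ref{increment}), uniformly over $|f|\le1$,
\begin{align*}
\pi_\psi P^tf&=\E_\pi\big[\psi\big(\Theta(Z_t)-\Theta(\xi)-\kappa t-\beta_1W_t\big)f(Z_t)\big]+o(1)\\
&=\pi\big[(\psi*g_{v(s)})(\Theta-\Theta(\xi)-\kappa t)\,f\big]+o(1).
\end{align*}
Combine this with (\ref{smear}), and let $L\to\infty$ and then $\delta\to0$. This proves the first claim.

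For the second, put $t_0=\lceil NL/2\rceil$. By Lemma \ref{apriori}(b), $\E_\xi V(Z_{t_0})\le2C_1$ for all $\xi$. Also, $\Theta(Z_{t_0})-\Theta(\xi)-\kappa t_0$ converges in law to $g_{v(\alpha/2)}$, uniformly in $\xi$. Apply the first claim from time $t_0$, and use $g_{v(\alpha/2)}*g_{v(s-\alpha/2)}=g_{v(s)}$. $\square$

\medskip

The limit of $d(\lfloor sL^2\rfloor)$ follows from Lemma \ref{profile} and the asymptotic uniformity of $\Theta$ when $s>\alpha/2$, and from Theorem \ref{mixing} when $s<\alpha/2$.

For the gap take $t=L^2$, and write $v=v(1)$. By Lemma \ref{profile} and the Fourier series of $g_v$, the operator $P^t$ differs by $o(1)$, in the operator norm induced by the supremum norm, from
$$
G=\sum_{|q|\le\sqrt L}\lambda_q\Pi_q,\qquad\lambda_q=e^{-2\pi^2q^2v+2\pi iq\kappa t},\qquad\Pi_qf=e^{2\pi iq\Theta}\,\pi(e^{-2\pi iq\Theta}f).
$$
The $\Pi_q$ are projections of rank one and norm one. By (\ref{orth}), $\Pi_q\Pi_{q'}=0$ for $q\ne q'$. Thus
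$$
(\omega-G)^{-1}=\omega^{-1}\Big(I+\sum_q\frac{\lambda_q}{\omega-\lambda_q}\Pi_q\Big).
$$
This is bounded, uniformly in $L$, on any fixed circle $|\omega|=r>0$ that avoids the moduli $e^{-2\pi^2q^2v}$. For large $L$, therefore, no operator on the segment from $G$ to $P^t$ has an eigenvalue on that circle, and $G$ and $P^t$ have the same number of eigenvalues outside it. This number is one for $r$ slightly above $e^{-2\pi^2v}$ and three for $r$ slightly below. Hence $(1-\gamma)^{L^2}\to e^{-2\pi^2a(b-a)}$, as required. $\square$

\section{Proof of Proposition \ref{overlap}}\label{sec:overlap}

We use Lemma \ref{renew} to make the two chains pass through the same unrolled state. By (\ref{area}) they do so at nearly the right times. The remaining difference is absorbed by the stalls, as follows.

\begin{lemma}\label{stall}
For every unrolled state $z$ and all integers $t\ge\ell$ and $r\ge0$,
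$$
\|P^t(z,\cdot)-P^{t+r}(z,\cdot)\|\le Cr/\sqrt t+Ce^{-ct/\ell}.
$$
\end{lemma}

\noindent\textbf{Proof:} By Lemma \ref{apriori}(a), $|p_t-p_0|\le Ct/\sqrt L$ outside an event of probability $Ce^{-ct/\ell}$. The number of moves up to time $t$ is $(1-\alpha)t+W_t-(p_t-p_0)$. The number of left steps of the pointer differs from $\alpha$ times the number of moves by a martingale with bounded increments. The number of right steps is the number of left steps plus $p_t-p_0$. By Azuma's inequality, the pointer therefore makes at least $j=\lfloor\alpha(1-\alpha)t/2\rfloor$ right steps by time $t$, except with probability $Ce^{-ct/\ell}$.

The numbers of stalls that immediately precede the successive right steps are independent geometric variables. They are also independent of the trajectory with stalls deleted. The sum of the first $j$ of them is negative binomial, so its law is unimodal with atoms at most $C/\sqrt j$. Hence this law is within $Cr/\sqrt j$ of its shift by $r$.

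Couple two chains from $z$ with the same trajectory up to stalls and the same numbers of stalls after the $j$-th right step. Arrange that, except with probability $Cr/\sqrt j$, the second chain stalls exactly $r$ more times before that step. If this holds and the first chain has made $j$ right steps by time $t$, then $Z'_{t+r}=Z_t$. $\square$

\medskip

We now prove the proposition. Constants marked with a subscript $A$ may depend on $A$. The hypotheses give $|S(z)-S(z')|\le2A\ell$. Together with the bounds on $T$, this gives $|H(z)-H(z')|\le C_A\sqrt N$. We couple the chains $Z$ and $Z'$ in three stages.

\begin{enumerate}
\item[(i)] Run each chain independently until it reaches a state as in Lemma \ref{renew}(b), or violates one of the bounds on $H$ and $p$ stated there. On success, the heights of each chain lie in an interval of length $5\sqrt N$, and the pointers differ by at most $(A+2)N$.
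\item[(ii)] Apply Lemma \ref{renew}(a) repeatedly to the chain with the smaller pointer, with $y$ equal to its current value of $H$ and with $5$ in place of $A$. Choose the shifts $e$ so that the pointers are equal after at most $C_A$ applications. On success, all heights of both chains are within $C_A\sqrt N$ of $H(z)$.
\item[(iii)] Apply Lemma \ref{renew}(a) to both chains with the same two fields, with $e=0$, and with $y$ the larger of the two values of $H$.
\end{enumerate}

Each application uses new fields. After the first failure, or after stage (iii), the chains continue with fresh coins. Thus each of them has the correct law. Let $\tau$ and $\tau'$ be the times at which this continuation starts.

With probability at least $2c_A>0$ every stage succeeds. In that case $Z_\tau=Z'_{\tau'}=\zeta$, and both $Q(\zeta)-Q(z)$ and $Q(\zeta)-Q(z')$ are at most $C_A\ell$. Since $Q$ is nondecreasing, (\ref{area}) and Kolmogorov's inequality provide a constant $B_A$ such that the event
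$$
\big\{Z_\tau=Z'_{\tau'},\quad\tau,\tau'\le B_A\ell,\quad|W_\tau|,|W'_{\tau'}|\le B_AL^{3/4}\big\}
$$
has probability at least $c_A$. On this event, by (\ref{area}),
$$
(1-\alpha)\big((t-\tau)-(t'-\tau')\big)=Q(z)-Q(z')+(1-\alpha)(t-t')+W_\tau-W'_{\tau'} .
$$
So the remaining times $t-\tau$ and $t'-\tau'$ differ by at most $C_AL^{3/4}$, and both are at least $(B-B_A)\ell$. If $B$ is large, Lemma \ref{stall} shows that $P^{t-\tau}(\zeta,\cdot)$ and $P^{t'-\tau'}(\zeta,\cdot)$ are within distance $1/2$. Hence $\|P^t(z,\cdot)-P^{t'}(z',\cdot)\|\le1-c_A/2$. $\square$

\appendix

\section{Proof of Lemma \ref{rk}}\label{ap:rk}

Write $x_i$ for the initial positions. The hypotheses imply $x_i<u_i$ for $l<i<r$. We consider the chain up to time $\tau$ or the exit of the pointer from $(l,r)$, whichever comes first. Particle $r$ does not move during this period. The pointer passes from $i$ to $i-1$ only when particle $i$ moves onto a mark. Consequently:
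\begin{equation}\label{onmark}
\text{if $i\in(l,r)$, $x_i(t)>x_i$ and $p_t<i$, then $(i,x_i(t))$ is marked.}
\end{equation}

We claim that, for $k\le i<r$, we never have both $p_t=i$ and $x_i(t)=u_i$ before time $\tau$. In particular, particle $i$ does not go beyond $u_i$. For $i=k$ this is the definition of $\tau$. For $i>k$, the arrival of particle $i$ at the mark $u_i$ sends the pointer to $i-1$. The pointer can return only when particle $i-1$ carries it and sits at $u_i-1\ge u_{i-1}$. The claim for $i-1$ excludes this.

Next, by downward induction, $x_i(t)\le u_i$ for $l<i<k$. Indeed, a move of particle $i$ from $u_i$ requires $x_{i+1}(t)>u_i+1>x_{i+1}$. By (\ref{onmark}), column $i+1$ would then have a mark in $(u_i+1,u_{i+1}]$, contrary to the definition of $u_i$.

The pointer cannot pass from $r-1$ to $r$, since this requires $x_{r-1}(t)=x_r-1\ge u_{r-1}$, contradicting the claim. It cannot pass from $l+1$ to $l$, since $u_l+1\le x_{l+1}$ means that column $l+1$ has no mark in $(x_{l+1},u_{l+1}]$. So the pointer stays in $(l,r)$, and $Q$ is bounded up to time $\tau$. By (\ref{area}), $\tau<\infty$.

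It remains to show that $x_i(\tau)=u_i$, which we do by induction on $|i-k|$. For $i>k$ we have $x_i(\tau)>u_{i-1}\ge x_i$. By (\ref{onmark}), $x_i(\tau)$ is a mark above $u_{i-1}$, so $x_i(\tau)\ge u_i$. For $i<k$ we have $x_{i+1}<u_i+1\le x_{i+1}(\tau)$. So particle $i+1$ has moved onto the mark $u_i+1$, which sent the pointer to $i$. The pointer returned to $i+1$ by time $\tau$, and at its first return particle $i$ was at $u_i$. $\square$

\section{Proof of Lemma \ref{renew}}\label{ap:renew}

\emph{One field.} Let $w\in\Z$ and $I=[w+N/10,w+9N/10]\cap\Z$, and let $k\in I$. Consider the line through $(k,u)$, where $u=\lceil y+2\sqrt N+k/\alpha\rceil$, and put $v_i=u_i-i/\alpha$. Let $\mathcal E_1$ be the event that
\begin{gather*}
v_i\le y+3\sqrt N\ \text{ for }w\le i\le w+N,\qquad v_i\ge y+\sqrt N\ \text{ for }i\in I,\\
v_w<y-A\sqrt N,\qquad v_{w+N-1}<y-A\sqrt N .
\end{gather*}
This event holds if the centered random walk $v$ stays within $\sqrt N/2$ of the piecewise linear path that equals $y+2\sqrt N$ on $I$ and $y-(A+2)\sqrt N$ at $w$ and $w+N$. By Donsker's theorem and the support theorem for Brownian motion, its probability is at least $c_A>0$. Uniformity in $\alpha$ and $k$ follows by passing to subsequences along which $\alpha$ and $(k-w)/N$ converge.

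Let $z$ satisfy $p\in I$, $H(z)\le y$ and $h_w\ge y-A\sqrt N$. Drive the chain by the field until $p_t=k$ and $x_k(t)=u$, or until the pointer leaves $(w,w+N)$. This time is finite, because $Q$ stays bounded while particle $w$ is at rest. On $\mathcal E_1$ we have $u_i\ge x_{i+1}$ for $i\in I$, and $u_i<x_{i+1}$ for $i=w$ and $i=w+N-1$. Let $l$ be the largest index below $I$, and $r-1$ the smallest index above $I$, at which $u_i<x_{i+1}$. Then Lemma \ref{rk} applies. The chain stops at a state with pointer $k$, with $H\le y+3\sqrt N$, and with heights $v_i\ge y+\sqrt N$ on $I$. Given the field, this state depends on $z$ only through the positions $x_i$ with $i$ within distance $N/10+2$ of $w+N\Z$.

\medskip

\emph{Proof of (a).} Apply this construction with $w=k-\lfloor N/2\rfloor$, and call $I_1$ the corresponding interval. If the pointer has not left $(w,w+N)$, apply it again with the second field and with parameters
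$$
w'=k-\lfloor N/4\rfloor,\qquad k'=k+e,\qquad y'=y+3\sqrt N,\qquad A'=2 .
$$
Let $\mathcal E$ be the intersection of the two events. The second interval $I_2$ contains $k$ and $k+e$. All indices within distance $N/10+2$ of $w'$ lie in $I_1$, where on $\mathcal E$ the positions are those of the first line. Thus the second application is legitimate, and its result $\zeta$ does not depend on $z$. The intervals $I_1$ and $I_2$ cover all residues modulo $N$, which gives the bounds on the heights.

\medskip

\emph{Proof of (b).} Write $H=H(z)$. Choose $k$ with $k-N<p\le k$ and $h_{k-\lfloor N/2\rfloor}=H$. If $p<k$, drive the chain by a field until the pointer leaves $(k-N,k)$. Consider the line through $(k-N,u)$, where $u=\lceil H+2\sqrt N+(k-N)/\alpha\rceil$. With probability at least $c$, we have $u_i-i/\alpha\in[H+\sqrt N,H+3\sqrt N]$ for $k-N\le i\le k$.

On this event no particle $i\in(k-N,k)$ reaches $u_i$ by the exit time. Suppose otherwise, and consider the first move by which one does. Just before it, $x_{i+1}(t)>u_i\ge x_{i+1}(0)$. So particle $i+1$ has moved, which means that $i+1<k$. As in (\ref{onmark}), it sits on a mark above $u_i$. Hence it has already reached $u_{i+1}$, a contradiction.

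At the exit time, or at time $0$ if $p=k$, the pointer is at $k-N$ or $k$. The maximal height is at most $H+3\sqrt N$, and $h_{k-\lfloor N/2\rfloor}\ge H$. Now apply (a) with $y=H+3\sqrt N$, $A=3$ and $e=0$. $\square$

\section{Proof of Lemma \ref{apriori}}\label{ap:apriori}

\emph{Proof of (a).} Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which
$$
\min_ih_i\ge H(Z_{\sigma_j})+\sqrt N,\quad\text{or}\quad H>H(Z_{\sigma_j})+9\sqrt N,\quad\text{or}\quad|p-p_{\sigma_j}|>2N .
$$
These times are finite by (\ref{area}). Call the $j$-th attempt a success if the first condition holds at its end. By Lemma \ref{renew}(b), each attempt succeeds with conditional probability at least $c_0$. After $j\ge1$ successes all heights are at least $H(z)+j\sqrt N$, so $S$ has increased by at least $(1-\alpha)T(z)+jN^{3/2}$.

Let $\mathcal G$ be the event that at least $c_0m/2$ of the first $m$ attempts succeed and that $\max_{s\le t}|W_s|\le c_0mN^{3/2}/8$. We have $t\le T(z)+m\ell/C_0\le2mL^2$. By Hoeffding's inequality in its maximal form, $\mathcal G$ has probability at least $1-Ce^{-cm}$.

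Suppose that $\mathcal G$ holds and $\sigma_m\le t$. Then (\ref{area}) at time $\sigma_m$ gives
$$
(1-\alpha)T(z)+\frac{c_0}2mN^{3/2}\le(1-\alpha)T(z)+\frac{m\ell}{C_0}+\frac{c_0}8mN^{3/2}+3mN .
$$
This is false if $C_0$ and $L$ are large. So $\sigma_m>t$ on $\mathcal G$, and therefore
$$
|p_t-p_0|\le3mN,\qquad0\le H(Z_t)-H(z)\le10m\sqrt N .
$$
The estimate for $T$ follows because, by (\ref{area}),
$$
(1-\alpha)\big(T(Z_t)-T(z)+t\big)=N\big(H(Z_t)-H(z)\big)+(p_t-p_0)-W_t .
$$

\medskip

\emph{Proof of (b).} By (a) we can fix $\theta>0$ so small that, for $\beta\in\{\theta,2\theta\}$,
$$
\E_z\exp\big(\beta\,(T(Z_t)-T(z)+t)/\ell\big)\le C\exp\big(C(t-T(z))_+/\ell\big).
$$
Put $V_\beta=e^{\beta T/\ell}$. For $t\le T(z)$ this gives
\begin{equation}\label{early}
P^tV_\beta(z)\le Ce^{-\beta t/\ell}V_\beta(z).
\end{equation}
Choose $n_0\le C'\ell$ such that $Ce^{-\theta n_0/\ell}\le1/2$. For $T(z)<t\le n_0$, the same estimate bounds $P^tV_\beta(z)$ by a constant. Hence $P^{n_0}V_\beta\le V_\beta/2+C$, and $P^tV_\beta\le CV_\beta$ for $t\le n_0$. By iteration, $P^tV_\beta\le CV_\beta$ for all $t$. With $\beta=2\theta$ this is the second assertion.

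For $t>T(z)$, the last bound and (\ref{early}) give $P^tV(z)\le CP^{\lfloor T(z)\rfloor}V(z)\le C$. Together with (\ref{early}), this is the first assertion. The third follows by integrating the first against $\pi$ and letting $t\to\infty$. $\square$

\begin{thebibliography}{99}

\bibitem{egk} F.~H.~L. Essler, J. Gipouloux and W. Krauth, Lifted TASEP: long-time dynamics, generalizations, and continuum limit, \emph{SciPost Phys. Core} 8 (2025), 063.

\bibitem{ek} F.~H.~L. Essler and W. Krauth, Lifted TASEP: a solvable paradigm for speeding up many-particle Markov chains, \emph{Phys. Rev. X} 14 (2024), 041035; arXiv:2306.13059.

\bibitem{hm} M. Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{kmmp} E. Kosygina, L. Mar\^ech\'e, T. Mountford and J. Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.

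\bibitem{kp} E. Kosygina and J. Peterson, Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion, arXiv:2502.10960.

\bibitem{lk} Z. Lei and W. Krauth, Mixing and perfect sampling in one-dimensional particle systems, arXiv:1806.06786.

\bibitem{metk} B. Massouli\'e, C. Erignoux, C. Toninelli and W. Krauth, Velocity trapping in the lifted TASEP and the true self-avoiding random walk, arXiv:2503.10575.

\bibitem{mpv} T. Mountford, L.~P.~R. Pimentel and G. Valle, Central limit theorem for the self-repelling random walk with directed edges, arXiv:1403.2789.

\bibitem{os} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \emph{Ann. Math. Statist.} 41 (1970), 1631--1639.

\bibitem{t} B. T\'oth, The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems, \emph{Ann. Probab.} 23 (1995), 1523--1556.

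\bibitem{tv} B. T\'oth and B. Vet\H o, Self-repelling random walk with directed edges on $\Z$, \emph{Electron. J. Probab.} 13 (2008), 1909--1926.

\bibitem{tw} B. T\'oth and W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\bibitem{zk} X. Zhang and W. Krauth, Diameters of symmetric and lifted simple exclusion models, arXiv:2311.17346.

\end{thebibliography}

\end{document}
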